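\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{probl}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\BPP}{\mathbb{BPP}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\prob}{\operatorname{prob}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The $\LW$-constant and minimal boxes]{On the approximability of the Loomis--Whitney constant and of minimal boxes}
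\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the Loomis--Whitney constant of a polytope in $\R^n$, and the least volume of a rectangular box containing it, can be approximated in polynomial time. Unless $\NP\subset\BPP$, the Loomis--Whitney constant cannot be approximated within a factor $n^{cn}$, even for simplices. Up to the value of $c>0$, no efficient algorithm therefore improves on the reverse Loomis--Whitney inequality itself. For minimal boxes the best possible factor is $n^{(1/2+o(1))n}$ for symmetric polytopes given by their facets, and $\Theta(\log m)^{n/2}$ for convex hulls of $m$ points. In particular, we prove the two hardness conjectures of Campi, Gritzmann and Gronchi, and the $\NP$-hardness of Megiddo's problem of covering a point set by a rotated cube.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The $\LW$-constant}
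Let $\CF^n$ be the set of all \emph{frames}, i.e., orthonormal bases $F=\{u_1,\dots,u_n\}$ of $\R^n$. The inequality of Loomis and Whitney \cite{LW} bounds the volume of a convex body $K$ in terms of its $n$ projections $K|u_i^\perp$. Campi, Gritzmann and Gronchi \cite{CGG} asked how nearly it can be reversed by adapting the frame to the body. They introduced
$$
\Psi(K)=\min_{F\in\CF^n}\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp),\qquad
\Lambda(K)=\frac{\vol_n(K)^{n-1}}{\Psi(K)},
$$
and called $\Lambda(K)$ the \emph{$\LW$-constant} of $K$. Koldobsky, Saroglou and Zvavitch \cite{KSZ} found the right order of the reverse inequality: with an absolute constant $c_0>0$,
\begin{equation}\label{eq-reverse}
\Bigl(\frac{c_0}{\sqrt n}\Bigr)^n\le\Lambda(K)\le1 .
\end{equation}
So $\Lambda(K)$ is known up to a factor $n^{O(n)}$ before one has looked at $K$. We ask whether an efficient algorithm can do substantially better.

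\subsection{Minimal boxes}
A \emph{box} is a rectangular parallelotope in arbitrary position. As observed in \cite{CGG}, computing $\Psi(K)$ amounts to finding a box of least volume around the projection body of $K$. Minimal boxes are a classical subject of computational geometry. Exact algorithms for $n=2$ and $n=3$ are given in \cite{FS} and \cite{OR}. For arbitrary $n$, Barequet and Har-Peled \cite{BHP} approximate the least volume of a box around a point set within a factor $n!$. Rounding the difference body by an ellipsoid \cite{Kh} and using the axes of this ellipsoid gives the factor $(2n)^{n/2}$, both for point sets and for symmetric polytopes given by their facets.

\subsection{Variable dimension}
When $n$ is part of the input, the following conjectures have been made.
\begin{enumerate}
\item[(C1)] Computing $\Lambda(P)$ to a prescribed number of digits is $\#\P$-hard, whether the polytope $P$ is given by vertices or by facets \cite[Section 6.1]{CGG}.
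\item[(C2)] It is $\NP$-hard to decide whether a zonotope lies in a box of given volume \cite[Section 6.1]{CGG}.
\item[(C3)] It is $\NP$-complete to decide whether a finite set lies in a congruent copy of $[-1,1]^n$ (Megiddo \cite{Me}).
\end{enumerate}
It is also suggested in \cite{CGG} that the $\LW$-constant, unlike the volume, may resist randomized approximation.

The closest earlier results that we know concern a single direction. Extremal projections of polytopes are hard to find \cite{BG}. The width of a set of $m$ points can be approximated within $O(\sqrt{\log m})$ \cite{NRT,VVYZ}; for hardness results see \cite{Br,VVYZ}. An inapproximability result for the $\ell_1\to\ell_2$ distortion of a subspace, which is a question about the width of a zonotope, has recently been obtained in \cite{Bh}. Such results do not carry over to boxes, since one short edge says little about the volume.

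Section \ref{sec-prelim} fixes notation and quotes the tools we need, and Section \ref{sec-main} states the results. Section \ref{sec-H} treats polytopes given by facets, Section \ref{sec-LW} the $\LW$-constant, and Section \ref{sec-V} polytopes given by vertices.

\section{Preliminaries}\label{sec-prelim}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\one$ for $(1,\dots,1)^T$, and $[n]$ for $\{1,\dots,n\}$. Input polytopes are rational and full-dimensional. An \emph{$\CH$-polytope} is given by inequalities, and a \emph{$\CV$-polytope} as the convex hull of a list of points. We use the Turing machine model. To \emph{approximate} a positive number $x$ \emph{within} $\rho$ is to produce a number in $[x,\rho x]$.

For a norm $h$ on $\R^n$ put
$$
\beta(h)=\min_{F\in\CF^n}\prod_{i=1}^n h(u_i).
$$
If $K$ is origin symmetric with support function $h_K$, the least volume of a box containing $K$ is $2^n\beta(h_K)$. The projection body $\Pi K$ is defined by $h_{\Pi K}(u)=\vol_{n-1}(K|u^\perp)$ for unit vectors $u$, so $\Psi(K)=\beta(h_{\Pi K})$. For $\Delta=\conv\{0,e_1,\dots,e_n\}$ we have
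$$
h_{\Pi\Delta}=\frac{g}{(n-1)!},\qquad\text{where}\quad g(y)=\tfrac12\bigl(\|y\|_1+|\one^Ty|\bigr).
$$
Since $h_{\Pi(C^{-1}K)}(u)=|\det C|^{-1}h_{\Pi K}(Cu)$ for every invertible matrix $C$,
\begin{equation}\label{eq-simplex}
\Lambda(C^{-1}\Delta)=\frac{n!}{n^n}\,\frac{|\det C|}{\beta(g\circ C)} .
\end{equation}

We need two forms of the PCP theorem.

\begin{prop}[Raz \cite{Raz}; see \cite{Fe}]\label{prop-raz}
For every $\delta>0$ there are integers $d,d'\ge2$ and finite sets $\Sigma',\Sigma$ with the following property. Consider bipartite graphs on $W\cup V$, with degree $d$ on $W$ and degree $d'$ on $V$, whose edges $wv$ carry maps $\pi_{wv}:\Sigma'\to\Sigma$. It is $\NP$-hard to distinguish whether some labelling $\sigma$ of the vertices satisfies $\pi_{wv}(\sigma(w))=\sigma(v)$ on all edges, or every labelling does so on at most a fraction $\delta$ of them.
\end{prop}

\begin{prop}[Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS}]\label{prop-dfkrs}
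There is a constant $d$ such that a Boolean formula of size $N$ can be transformed in polynomial time into a family of tests, each reading $d$ distinct variables with values in $\{0,1\}^k$, where $k=\Theta((\log N)^{1/3})$. If the formula is satisfiable, some assignment passes all tests. Otherwise no assignment passes more than a fraction $2^{-\Omega(k)}$ of them.
\end{prop}

Finally, let $O_1,\dots,O_r$ be independent and uniformly distributed in $SO(q)$, $q\ge3$. If $\varphi(O_1,\dots,O_r)$ is $L$-Lipschitz for the distance $(\sum_i\|O_i-O_i'\|_F^2)^{1/2}$, then
\begin{equation}\label{eq-conc}
\prob\{|\varphi-\E\varphi|\ge t\}\le2\exp\Bigl(-\frac{(q-2)t^2}{24L^2}\Bigr);
\end{equation}
see \cite[Theorem 5.17]{Mk}. In particular, $\varphi$ has variance $O(L^2/q)$.

\section{Main results and open problems}\label{sec-main}

Our first theorem shows that \eqref{eq-reverse} is, up to the constant in the exponent, the best estimate available to an efficient algorithm.

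\begin{thm}\label{thm-LW}
There is a constant $c>0$ such that the following holds for simplices $S\subset\R^n$.
\begin{enumerate}
\item[(a)] It is $\NP$-hard to approximate $\Lambda(S)$ within $(1+c)^n$.
\item[(b)] Unless $\NP\subset\BPP$, no randomized polynomial-time algorithm approximates $\Lambda(S)$ within $n^{cn}$.
\end{enumerate}
Both statements also hold for the least volume of a box containing a parallelotope $\sum_{j=1}^n[-a_j,a_j]$.
\end{thm}

The last assertion contains (C2). The volume of a simplex is a determinant, so the difficulty lies entirely in the choice of the frame.

\begin{rem}\rm
The lower bound for simplices stated in \cite[Theorem 3]{CGG} (arXiv version) would determine $\Lambda(S)$ within $2^n$. Its proof uses the inequality $\vol_{n-1}(S|v^\perp)<2\vol_{n-1}(F_1)$, where $F_1$ is a largest facet and $v$ its normal. This inequality fails in general. For odd $n$, take a flat simplex whose $n+1$ facet area vectors are close to $\pm e_n$, half of them with each sign. The ratio of the two volumes is then close to $(n+1)/2$. We make no use of that bound.
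\end{rem}

Theorem \ref{thm-LW} is derived from the next result, which shows that ellipsoidal rounding attains the optimal exponent.

\begin{thm}\label{thm-H}
Let $\eps>0$. Unless $\NP\subset\BPP$, no randomized polynomial-time algorithm approximates the least volume of a box containing an origin symmetric $\CH$-polytope in $\R^n$ within $n^{(1/2-\eps)n}$. This holds even for polytopes with $O_\eps(n)$ facets.
\end{thm}

The right angles are essential here. For arbitrary enclosing parallelotopes the problem becomes that of a largest subdeterminant, which can be approximated within $e^{O(n)}$ \cite{Ni}.

For $\CV$-polytopes the answer is quite different. The factor $(2n)^{n/2}$ can be reduced to $O(\log m)^{n/2}$, and a single box serves for all intrinsic volumes $V_i$, including volume, surface area and mean width.

\begin{thm}\label{thm-alg}
Given $P=\conv\{a_1,\dots,a_m\}\subset\R^n$, one can compute in polynomial time a box $B\supset P$ such that, for every box $B'\supset P$,
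$$
V_i(B)\le\bigl(3\sqrt{\ln(2m)}\bigr)^i\,V_i(B'),\qquad i\in[n].
$$
\end{thm}

\begin{thm}\label{thm-V}
There is a constant $c>0$ such that, for origin symmetric $\CV$-polytopes $P\subset\R^n$ given by $m$ points, it is $\NP$-hard to distinguish between the following cases:
\begin{enumerate}
\item[(a)] $P$ lies in a rotated copy of $[-1,1]^n$;
\item[(b)] $P$ contains the ball of radius $c\sqrt{\log m}$ about the origin.
\end{enumerate}
\end{thm}

In case (b) every edge of every enclosing box has length at least $2c\sqrt{\log m}$. Hence Theorem \ref{thm-alg} is optimal for each $i$, apart from the constant $3$. Theorem \ref{thm-V} also proves the hardness asserted in (C3), with the largest possible order of the gap. Indeed, if $R=\max_j\|a_j-a_1\|$, then every enclosing cube has edge length at least $R/\sqrt n$, whereas a random frame yields one of edge length $O(R\sqrt{(\log m)/n})$ with probability at least $1/2$.

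The last result is (C1).

\begin{thm}\label{thm-sharpP}
Given a polytope $P$ and a positive integer $p$ in unary, it is $\#\P$-hard to compute $\Lambda(P)$ with error at most $2^{-p}$. This holds both for $\CH$-polytopes and for $\CV$-polytopes.
\end{thm}

We do not settle whether Megiddo's problem belongs to $\NP$. The following questions also remain open.

\begin{probl}
Does Theorem \ref{thm-LW}(b) hold for every $c<1/2$? Can the assumption in Theorems \ref{thm-LW}(b) and \ref{thm-H} be weakened to $\P\ne\NP$?
\end{probl}

\section{Boxes for $\CH$-polytopes}\label{sec-H}

\subsection{Partitions and frames}
We start from a packing problem. The reduction uses the partition systems of \cite{LY,Fe}.

\begin{lem}\label{lem-packing}
For every $\delta>0$ there are integers $\ell,K\ge2$ with the following property. Let $\CS$ be a family of $\ell$-element subsets of $[p]$ such that each element lies in at least one and at most $K$ members. It is $\NP$-hard to distinguish between the cases:
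\begin{enumerate}
\item[(i)] some members of $\CS$ partition $[p]$;
\item[(ii)] pairwise disjoint members of $\CS$ cover at most $\delta p$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Take an instance of Proposition \ref{prop-raz}. The elements are the pairs $(v,\phi)$, where $v\in V$ and $\phi$ maps $\Sigma$ to the set of neighbours of $v$. For $w\in W$ and $a\in\Sigma'$ let
$$
T_{w,a}=\{(v,\phi): v\text{ is adjacent to }w,\ \phi(\pi_{wv}(a))=w\}.
$$
These sets have $\ell=d\,(d')^{|\Sigma|-1}$ elements, and $p=\ell|W|$. Each element lies in at most $d'|\Sigma'|$ sets. If $\sigma$ satisfies all edges, the sets $T_{w,\sigma(w)}$ form a partition, since $(v,\phi)$ lies precisely in the one with $w=\phi(\sigma(v))$. In particular, instances with an uncovered element are negative and can be discarded.

Conversely, if $T_{w,a}$ and $T_{w',a'}$ are disjoint, then $w\ne w'$, and $\pi_{wv}(a)=\pi_{w'v}(a')$ for each common neighbour $v$. So $r$ disjoint sets give a labelling that satisfies at least a fraction $r/|W|=r\ell/p$ of the edges.
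\end{proof}

Let $k\ge1$ and $n=pk$, and regard $\R^n$ as the sum of $p$ copies of $\R^k$. For $T\in\CS$ let $J_T:\R^{\ell k}\to\R^n$ be the inclusion of the copies indexed by $T$, and choose $O_T\in SO(\ell k)$. Let $A$ be the $n\times m$ matrix formed by the blocks $J_TO_T$, $T\in\CS$. Its columns are unit vectors, $m\le Kn$, and the eigenvalues of $AA^T=\sum_TJ_TJ_T^T$ lie in $[1,K]$. Put
\begin{equation}\label{eq-P}
P=\{x:\|A^Tx\|_\infty\le1\},\qquad\text{so that}\qquad h_P(u)=\min\{\|c\|_1:Ac=u\}.
\end{equation}
We have $\|u\|\le h_P(u)\le\sqrt m\|u\|$. In case (i) some $n$ columns of $A$ form a frame, and hence
\begin{equation}\label{eq-yes}
\beta(h_P)=1 .
\end{equation}

A deterministic choice of the $O_T$ already gives an exponential gap. Packing arguments of this type have been used for subdeterminants; see \cite{DEFM}.

\begin{prop}\label{prop-det}
Let $\delta=1/2$ and $k=1$. Rational matrices $O_T$ can be chosen in polynomial time so that $\beta(h_P)\ge(1+c_1)^n$ in case {\rm(ii)}, where $c_1>0$ is absolute.
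\end{prop}

\begin{proof}
Colour $\CS$ with $\ell K+1$ colours so that intersecting members get different colours. Fix one rational matrix in $SO(\ell)$ for each colour, subject to the following condition. For columns $x,y$ of two different matrices, no nonempty sum $\sum_\nu x_{i_\nu}y_{j_\nu}$ with distinct $i_\nu$ and distinct $j_\nu$ vanishes. These are finitely many open and dense conditions, and rational matrices are dense in $SO(\ell)$, so such a choice exists. Let $O_T$ be the matrix belonging to the colour of $T$. Then, for an absolute $\eta\in(0,1)$, columns $a,a'$ of $A$ coming from different intersecting sets satisfy $|a^Ta'|\ge\eta$.

Let $u$ be a unit vector with $h_P(u)\le1+\eta^2/32$. From $1=u^TAc$ we find a column $a$ with $|a^Tu|\ge(1+\eta^2/32)^{-1}$, so $u$ is within $\eta/4$ of $\pm a$. Two orthogonal vectors of this kind give columns with $|a^Ta'|\le\eta/2$. These columns are distinct and come from equal or disjoint sets. By (ii), a frame contains at most $n/2$ such vectors, whence $\beta(h_P)\ge(1+\eta^2/32)^{n/2}$.
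\end{proof}

\subsection{Random rotations}
For large $k$ and random $O_T$, columns from intersecting sets are nearly orthogonal. We show that they nevertheless cannot be made orthogonal by combinations of small $\ell_1$-norm.

\begin{prop}\label{prop-random}
Let $0<\eps<1/6$, $\delta=\eps$ and $k=p^{\lceil2/\eps\rceil}$, and let the $O_T$ be independent and uniformly distributed. In case {\rm(ii)}, with probability tending to $1$ as $p\to\infty$, every frame has fewer than $3\eps n$ vectors $u$ with $h_P(u)\le k^{1/2-\eps}$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $\eps$. For a matrix $C$ with $m$ rows let $C_T$ be the block of rows belonging to $T$, so that $AC=\sum_TJ_TO_TC_T$. If $A'$ is built from matrices $O_T'$, then
\begin{equation}\label{eq-lip}
\|(A-A')C\|_F^2\le K\|C\|^2\sum_T\|O_T-O_T'\|_F^2 .
\end{equation}

\emph{Step 1: a fixed coefficient matrix.} Let $C$ have $r'=\lceil2\eps n\rceil$ columns and $\|C\|\le12$. Put $\varphi_C=\|(AC)^TAC-I\|_F$. We claim that
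\begin{equation}\label{eq-fixed}
\prob\{\varphi_C\le c_2\sqrt k\}\le2e^{-c_3k^2}
\end{equation}
with constants $c_2,c_3>0$. By \eqref{eq-lip}, $\varphi_C$ is $O(1)$-Lipschitz. In view of \eqref{eq-conc}, it suffices to prove $\E\varphi_C^2=\Omega(k)$. We have
$$
(AC)^TAC-I=(C^TC-I)+\sum_{\{T,T'\}}\bigl(Y_{TT'}+Y_{TT'}^T\bigr),
$$
where the sum is over unordered pairs of different sets, $Y_{TT'}=C_T^TGC_{T'}$ and $G=O_T^TJ_T^TJ_{T'}O_{T'}$. Since $\E O_T=0$, the summands are mutually orthogonal in $L^2$. The entries of $G$ are uncorrelated, with mean zero and variance $\gamma=|T\cap T'|/(\ell^2k)$. With $\mu_T=\|C_T\|_F^2$ it follows that
$$
\E\|Y_{TT'}\|_F^2=\gamma\mu_T\mu_{T'},\qquad
\E\tr(Y_{TT'}^2)=\gamma\|C_{T'}C_T^T\|_F^2\ge0 .
$$
Therefore
$$
\E\varphi_C^2\ge\|C^TC-I\|_F^2+\frac{2}{\ell^2k}\sum_{\{T,T'\}}|T\cap T'|\,\mu_T\mu_{T'} .
$$

Call $T$ \emph{heavy} if $\mu_T>\eps k/(2K)$. If two heavy sets intersect, the last term is $\Omega(k)$. Otherwise, by (ii), the heavy blocks have at most $\eps n$ rows in all. They then annihilate $s\ge\eps n$ orthonormal vectors $y_1,\dots,y_s$. As $|\CS|\le Kp$, the other blocks give $\sum_j\|Cy_j\|^2\le\eps n/2\le s/2$. By the Cauchy--Schwarz inequality,
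$$
\|C^TC-I\|_F^2\ge\sum_{j=1}^s\bigl(1-\|Cy_j\|^2\bigr)^2\ge\frac s4=\Omega(k).
$$
This proves \eqref{eq-fixed}.

\emph{Step 2: a union bound.} Let $\Gamma$ be the set of all $c\in k^{-1/2}\mathbb Z^m$ with $\|c\|_1\le k^{1/2-\eps}$. Each of them is a sum of at most $k^{1-\eps}$ vectors $\pm k^{-1/2}e_j$, so $\log|\Gamma|=O(k^{1-\eps}\log k)$. For fixed $c$ we have $\E\|Ac\|^2=\|c\|^2$. By \eqref{eq-conc} and \eqref{eq-lip}, the probability that $\|Ac\|<\|c\|/2$ is $e^{-\Omega(k)}$. Hence, with probability tending to $1$,
\begin{equation}\label{eq-rip}
\|Ac\|\ge\|c\|/2\qquad\text{for all }c\in\Gamma .
\end{equation}

Let $r=\lceil3\eps n\rceil$, and consider the $m\times r$ matrices $C'$ whose columns lie in $\Gamma$ and have length at most $4$. Such a matrix has $\|C'\|_F^2\le16r$, so at most $r/9$ of its singular values exceed $12$. We can thus fix, independently of $A$, an $r\times r'$ matrix $R=R(C')$ with orthonormal columns and $\|C'R\|\le12$. The logarithm of the number of matrices $C'$ is $O(pk^{2-\eps}\log k)=o(k^2)$. By \eqref{eq-fixed}, with probability tending to $1$,
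\begin{equation}\label{eq-all}
\varphi_{C'R}>c_2\sqrt k\qquad\text{for all such }C'.
\end{equation}

\emph{Step 3: rounding.} Assume \eqref{eq-rip} and \eqref{eq-all}. Suppose that $u_i=Ac_i$, $i\in[r]$, are orthonormal and $\|c_i\|_1\le k^{1/2-\eps}$. Round the entries of $c_i$ towards zero to multiples of $k^{-1/2}$. This gives $c_i'\in\Gamma$ with
$$
\|c_i-c_i'\|^2\le\|c_i-c_i'\|_\infty\|c_i\|_1\le k^{-\eps}.
$$
For large $p$ we obtain $\|Ac_i'\|\le2$, and so $\|c_i'\|\le4$ by \eqref{eq-rip}. Let $U$ and $C'$ have the columns $u_i$ and $c_i'$, and let $R=R(C')$. Then $UR$ has orthonormal columns,
$$
\|AC'R-UR\|_F\le\sqrt{Krk^{-\eps}},\qquad \|AC'R\|\le12\sqrt K .
$$
Hence $\varphi_{C'R}=O(\sqrt{pk^{1-\eps}})=o(\sqrt k)$, contrary to \eqref{eq-all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
In Proposition \ref{prop-random} we have $k\ge n^{1-\eps}$. Thus, in case (ii), with probability tending to $1$,
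\begin{equation}\label{eq-no}
\beta(h_P)\ge n^{(1-\eps)(1/2-\eps)(1-3\eps)n},
\end{equation}
while \eqref{eq-yes} holds in case (i). Outside an event of probability $o(1)$, the $O_T$ can be sampled with error at most $2^{-n}$ in polynomial time, by orthogonalizing Gaussian matrices. Since $h_P\le\sqrt m\|\cdot\|$, replacing $A$ by such a rational approximation changes $\beta(h_P)$ by a factor $1+o(1)$. As $\eps$ is arbitrary, the theorem follows from Lemma \ref{lem-packing}.
\end{proof}

\section{The $\LW$-constant}\label{sec-LW}

\subsection{Thin simplices}
Under a very degenerate linear map, the search for a best frame splits into independent problems for quotient norms. We need this with a bound on the degeneracy.

Split $\R^N$ into consecutive coordinate subspaces $E_1,\dots,E_s$. For a norm $f$ on $\R^N$ define norms $f_b$ on $E_b$ by
$$
f_b(x)=\min\{f(x+y):y\in E_1+\dots+E_{b-1}\}.
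$$
Let $D_\tau$ be the diagonal matrix that acts on $E_b$ as multiplication by $\tau^{-b}$.

\begin{lem}\label{lem-split}
There is an absolute constant $c_4$ with the following property. If $\kappa\ge2$, $\|x\|/\kappa\le f(x)\le\kappa\|x\|$ for all $x$, and $\tau\ge(\kappa N)^{c_4N}$, then
$$
\frac12\le\frac{\beta(f\circ D_\tau)}{\det D_\tau\,\prod_{b=1}^s\beta(f_b)}\le2 .
$$
\end{lem}

\begin{proof}
Write $D=D_\tau$, with diagonal entries $d_1\ge\dots\ge d_N$. Call a quantity \emph{bounded} if it is at most $(\kappa N)^{O(N)}$, and \emph{small} if $\tau$ times it is bounded. If $U$ is orthogonal with columns $u_i$, and $V=DUD^{-1}$ has columns $v_i$, then
$$
\prod_if(Du_i)=\det D\,\prod_if(v_i).
$$
Small changes of the factors on the right are harmless once $c_4$ is large enough.

For the upper bound, take an optimal frame for each $f_b$, and add to each of its vectors a minimizing $y$. The resulting vectors form a bounded block upper triangular matrix $V_0$ with orthogonal diagonal blocks, and the product of their $f$-norms is $\prod_b\beta(f_b)$. The off-diagonal blocks of $D^{-1}V_0D$ are small. Orthonormalizing its columns from the last to the first gives an orthogonal matrix $U=D^{-1}V_0DL$, where $L$ is lower triangular and $L-I$ is small. Conjugation by $D$ does not increase the entries of a lower triangular matrix. Hence $V=V_0\,DLD^{-1}$ differs from $V_0$ by a small matrix.

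For the lower bound let $U$ be optimal. Write $DU=YZ$, where $Y$ has unit columns and $Z$ is diagonal. After permuting the columns of $U$, the entries of $Z$ satisfy $z_1\ge\dots\ge z_N>0$. Comparison with the standard frame gives $\det Z\le\kappa^{2N}\det D$. So $|\det Y|\ge\kappa^{-2N}$, and both $Y$ and $Y^{-1}$ are bounded. The singular values of $YZ$ are the $d_i$; therefore $d_i/z_i$ and $z_i/d_i$ are bounded. The identities
$$
U=D^{-1}YZ,\qquad U^T=Z^{-1}Y^{-1}D
$$
now show that $|U_{ji}|$ is at most a bounded multiple of $\min\{d_i/d_j,d_j/d_i\}$. Thus $U$ differs by a small matrix from a block diagonal orthogonal matrix $U_0$. The matrix $V$ has the same diagonal blocks as $U$, and its entries below these blocks are small. So if $e_i\in E_b$, then $f(v_i)\ge f_b(U_0e_i)$ up to a small error. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LW}]
Let $P$ be as in \eqref{eq-P}, with $A$ rational, and put $N=2m\le2Kn$. On $\R^N$ let $g_0$ be either the norm $g$ of Section \ref{sec-prelim} or $\frac12\|\cdot\|_1$. In both cases $g_0(c,-c)=\|c\|_1$ for $c\in\R^m$. Form an invertible rational matrix $B$ from the following columns, in this order:
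\begin{enumerate}
\item[1.] the $m-n$ vectors $(c,-c)$, where $c$ runs through a basis of $\ker A$;
\item[2.] $n$ vectors $(c_i,-c_i)$ with $Ac_i=e_i$;
\item[3.] the $m$ vectors $(e_j,0)$.
\end{enumerate}
Apply Lemma \ref{lem-split} to $f=g_0\circ B$. Let the second group of coordinates form one block, and let all other blocks have dimension one. By \eqref{eq-P}, the quotient norm on the large block is $h_P$. For each other block, $\beta(f_b)$ is the value of a linear program. Admissible numbers $\kappa$ and $\tau$ have polynomial binary size. So we can compute in polynomial time the matrix $C=BD_\tau$ and a rational $\gamma>0$ with
$$
\tfrac12\gamma\,\beta(h_P)\le\beta(g_0\circ C)\le2\gamma\,\beta(h_P).
$$

If $g_0=g$, then by \eqref{eq-simplex} an approximation of $\Lambda(C^{-1}\Delta)$ within $\rho$ yields one of $\beta(h_P)$ within $4\rho$. If $g_0=\frac12\|\cdot\|_1$, then $g_0\circ C$ is the support function of the parallelotope $C^T[-\frac12,\frac12]^N$, and the same holds for the volume of its minimal box. Since $N=O(n)$, part (a) follows from \eqref{eq-yes} and Proposition \ref{prop-det}. Part (b) follows from \eqref{eq-yes} and \eqref{eq-no}, with $\eps=1/10$.
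\end{proof}

\subsection{Exact computation}
For Theorem \ref{thm-sharpP} we use a class of bodies on which $\Psi$ is constant. Let $n\ge3$ and $\Delta^+=\conv(\Delta\cup\{\frac1{n-1}\one\})$.

\begin{lem}\label{lem-sandwich}
If $K$ is a convex body with $\Delta\subset K\subset\Delta^+$, then
$$\Lambda(K)=((n-1)!)^n\vol_n(K)^{n-1}.$$
\end{lem}

\begin{proof}
The unit ball of $g$ is $\Delta-\Delta$, the convex hull of the vectors $\pm e_i$ and $e_i-e_j$. Any $n$ of these have determinant $0$ or $\pm1$. By multilinearity, $\prod_ig(u_i)\ge|\det(u_1,\dots,u_n)|=1$ for every frame. Hence $\Psi(K)\ge\Psi(\Delta)\ge((n-1)!)^{-n}$. Since $\Delta^+|e_i^\perp=\Delta|e_i^\perp$ for all $i$, the standard frame attains this value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharpP}]
Computing the volume is $\#\P$-hard for the intersection of the unit cube with a halfspace, and for $\CV$-polytopes \cite{DF}. In both cases the volume is a rational number of polynomial size. So it suffices to approximate the volume of a given polytope $Q\subset\R^{n-1}$ to polynomially many digits.

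Choose rational affine coordinates $(x,s)\in\R^{n-1}\times\R$ in which $\conv\{e_1,\dots,e_n\}$ becomes $G\times\{0\}$, with centroid $0$, and $\frac1{n-1}\one$ becomes $(0,1)$. The remaining vertex of $\Delta$ is then $(0,1-n)$. After translating and scaling $Q$, we can compute a rational $\eta\in(0,\frac14]$ with $2\eta G\subset Q\subset\frac12G$.

Let $z=(0,\frac12+\eta)$ and $Q'=Q\times\{\frac12\}$, and let $\Gamma$ be the infinite cone with apex $z$ spanned by $Q'$. Then $\Delta\subset\Gamma$, and the pyramid $\conv(Q'\cup\{z\})$ lies in $\Delta^+$. If $Q$ is an $\CH$-polytope, put
$$
P_1=\Delta^+\cap\Gamma,\qquad P_2=P_1\cap\{s\le\tfrac12\}.
$$
If $Q$ is a $\CV$-polytope, put
$$
P_2=\conv(\Delta\cup Q'),\qquad P_1=\conv(P_2\cup\{z\}).
$$
In each case $P_1$ and $P_2$ are presented in the same way as $Q$, and they lie between $\Delta$ and $\Delta^+$. Moreover, $P_1$ is obtained by placing the pyramid on the facet $Q'$ of $P_2$. So $\vol_n(P_1)-\vol_n(P_2)$ is a known multiple of $\vol_{n-1}(Q)$. By Lemma \ref{lem-sandwich}, polynomially many digits of $\Lambda(P_1)$ and $\Lambda(P_2)$ determine this difference to the required accuracy.
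\end{proof}

\section{Boxes for $\CV$-polytopes}\label{sec-V}

\subsection{A greedy algorithm}
The algorithm in \cite{BHP} chooses the longest edge first. We begin instead with a direction of small width, found by the semidefinite relaxation of \cite{NRT,VVYZ}. The new point is the comparison \eqref{eq-partial} of the entire sequence of widths with an arbitrary box.

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Let $\omega(u)$ be half the width of $P$ in the direction of the unit vector $u$. For a subspace $E\ne\{0\}$ put
$$
\gamma(E)=\min\,\max_{j\in[m]}\sum_\nu(f_\nu^Ta_j+c_\nu)^2,
$$
where the minimum is over finite families $(f_\nu,c_\nu)\in E\times\R$ with $\sum_\nu\|f_\nu\|^2=1$. This is a semidefinite program in the matrix $\sum_\nu(f_\nu,c_\nu)(f_\nu,c_\nu)^T$.

Mixing the pairs of an optimal family by an orthogonal matrix, we may assume that the $f_\nu$ are mutually orthogonal. Then $u=\sum_\nu\eps_\nu f_\nu$ is a unit vector in $E$ for all signs $\eps_\nu$. Put $c=\sum_\nu\eps_\nu c_\nu$. For random signs and $\theta>0$, the expectation of $\sum_j2\cosh(\theta(u^Ta_j+c))$ is at most $2m\,e^{\theta^2\gamma(E)/2}$. Optimizing $\theta$ and using the method of conditional expectations, we find signs with
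\begin{equation}\label{eq-round}
\omega(u)\le\sqrt{2\ln(2m)\,\gamma(E)} .
\end{equation}
Starting from $E_0=\R^n$, choose $u_{i+1}\in E_i$ as in \eqref{eq-round} and put $E_{i+1}=E_i\cap u_{i+1}^\perp$. Let $B$ be the smallest box containing $P$ with edge directions $u_1,\dots,u_n$.

Let $B'\supset P$ have centre $z$, edge directions $v_l$ and edge lengths $2\sigma_l$, where $\sigma_1\le\dots\le\sigma_n$. Suppose that $L\subset[n]$ and $|L|>i$. The space $E'=E_i\cap\lin\{v_l:l\in L\}$ has dimension at least $|L|-i$. Take an orthogonal basis of $E'$ consisting of vectors $f_\nu$ of equal length, and let $c_\nu=-f_\nu^Tz$. This shows that
\begin{equation}\label{eq-gamma}
\gamma(E_i)\le\frac1{|L|-i}\sum_{l\in L}\sigma_l^2 .
\end{equation}
Fix $k\in[n]$ and $s>0$, and let $L=\{l\le k:\sigma_l<s\}$. By \eqref{eq-gamma}, $\gamma(E_i)<s^2$ whenever $i<\sum_{l\in L}(1-\sigma_l^2/s^2)$. Consequently
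$$
\bigl|\{i:0\le i<k,\ \gamma(E_i)\ge s^2\}\bigr|\le\sum_{l=1}^k\min\{1,\sigma_l^2/s^2\}.
$$
Integration over $s\in(0,\infty)$ gives
\begin{equation}\label{eq-partial}
\sum_{i=0}^{k-1}\sqrt{\gamma(E_i)}\le2\sum_{l=1}^k\sigma_l .
\end{equation}
So, for every $k$, the total length of the $k$ shortest of the $n$ edges of $B$ is at most $2\sqrt{2\ln(2m)}$ times the corresponding total for $B'$. Now $V_i$ of a box is the $i$th elementary symmetric function of its edge lengths. This function is increasing and Schur-concave, and the asserted inequalities follow; see \cite[3.A.8 and 3.F.1]{MOA}.

It remains to consider the precision. The ratio of the diameter of $P$ to its width is at most exponential in the input size. Hence polynomially many digits suffice to keep all errors within the margin $2\sqrt2<3$. To prevent the numbers from growing, round each $u_i$ to this fixed precision and let $E_i$ be the exact orthogonal complement of the first $i$ rounded vectors. The proof of \eqref{eq-partial} used only the dimensions of the $E_i$. At the end, orthogonalize the rounded vectors.
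\end{proof}

\subsection{Resolvable systems}
One solution of a system of constraints will provide only a few short edges. To obtain a whole frame, we need a family of solutions that covers all local possibilities evenly.

A \emph{system} consists of variables with values in a finite set $\Sigma$ and a family $W$ of tests. Each test $w$ reads $D$ distinct variables. It comes with a list $\phi_{w,1},\dots,\phi_{w,M}$ of assignments to these variables, called its \emph{views}; repetitions are allowed. An assignment to all variables \emph{passes} $w$ if its restriction is a view of $w$. The \emph{value} of the system is the largest fraction of tests passed by one assignment. The system is \emph{resolvable} if there are $M$ assignments whose restrictions run through the list of every test, with the correct multiplicities.

Resolvability is a weak form of zero knowledge. The use of zero knowledge for covering problems is due to Feige and Kilian \cite{FK}, and the masking below follows the idea of two-prover commitments \cite{BGKW}.

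\begin{prop}\label{prop-resolvable}
There is a constant $D$ such that a formula of size $N$ can be transformed in polynomial time into a system in which $|\Sigma|$ and $M$ are powers of $2$ and $|W|$ is a power of $4$. The system is resolvable if the formula is satisfiable. Otherwise its value is $2^{-\Omega((\log N)^{1/3})}$.
\end{prop}

\begin{proof}
Start from Proposition \ref{prop-dfkrs}, and let $\F$ be the field with $q=2^k$ elements. For each test $w$ there is a polynomial map $Q_w:\F^{kd}\to\F^{kd+1}$ of degree at most $kd$ whose zeros are exactly the accepted Boolean strings. Its components are the polynomials $x_i^2-x_i$ and the multilinear extension of the indicator of rejection.

For all old variables $v$, old tests $w$, and $\zeta\in\F$, $\alpha\in\F\setminus\{0\}$, we introduce the following variables:
\begin{itemize}
\item $y_{v,\zeta}$, a polynomial in $X$ of degree at most $1$ with coefficients in $\F^k$;
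\item $y_{w,\zeta}$, a polynomial in $X$ of degree at most $kd$ with coefficients in $\F^{kd+1}$ and constant term zero;
\item $z_{w,\alpha}=(c,\rho)\in\F^{kd}\times\F^{2kd+1}$.
\end{itemize}
Their values have $O(k^3)=O(\log N)$ bits. If $w$ reads $v_1,\dots,v_d$, the new test $(w,\alpha,\zeta)$ reads $D=d+2$ variables and checks that
\begin{equation}\label{eq-test}
\bigl(y_{v_1,\zeta}(\alpha),\dots,y_{v_d,\zeta}(\alpha),y_{w,\zeta}(\alpha)\bigr)=\rho+\zeta\bigl(c,Q_w(c)\bigr).
\end{equation}
Each choice of the $y$'s and of $c$ extends to exactly one solution of \eqref{eq-test}. So all tests have the same number $L$ of solutions, and $L$ is a power of $2$.

Suppose that $\sigma$ passes all old tests. Choose uniformly distributed pairs $(r_v,\rho_v)$, $d$-wise independent over $v$, where $r_v\in\F^k$ and $\rho_v$ is a polynomial of the same type as $y_{v,\zeta}$. Independently, choose one uniformly distributed polynomial $\rho_*$ of the same type as $y_{w,\zeta}$. The standard construction of $d$-wise independent variables realizes all this on a uniform sample space of polynomial size $M\ge L$, where $M$ is a power of $2$ that does not depend on $\sigma$. Put
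\begin{gather*}
c_v(X)=\sigma(v)+r_vX,\qquad f_w=Q_w(c_{v_1},\dots,c_{v_d}),\\
y_{v,\zeta}=\rho_v+\zeta c_v,\qquad y_{w,\zeta}=\rho_*+\zeta f_w .
\end{gather*}
Note that $f_w(0)=0$. Let $z_{w,\alpha}$ consist of the values at $\alpha$ of $(c_{v_1},\dots,c_{v_d})$ and of $(\rho_{v_1},\dots,\rho_{v_d},\rho_*)$. Then all tests are passed. In a given test, $c$ is uniformly distributed because $\alpha\ne0$. Given the $r_{v_i}$, the $y$'s are independent and uniformly distributed. So each solution of \eqref{eq-test} occurs for exactly $M/L$ sample points. If we list each solution $M/L$ times, the system is resolvable.

Conversely, let an assignment pass a fraction $\theta$ of the new tests. By the Cauchy--Schwarz inequality there are $\zeta\ne\zeta'$ such that both $(w,\alpha,\zeta)$ and $(w,\alpha,\zeta')$ are passed for at least a fraction $\theta^2-1/q$ of the pairs $(w,\alpha)$. Define
$$
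c_v=\frac{y_{v,\zeta}-y_{v,\zeta'}}{\zeta-\zeta'},\qquad f_w=\frac{y_{w,\zeta}-y_{w,\zeta'}}{\zeta-\zeta'} .
$$
For each of these pairs, subtracting the two equations \eqref{eq-test} shows that the polynomials $f_w$ and $Q_w(c_{v_1},\dots,c_{v_d})$ agree at $\alpha$. Let $\sigma(v)=c_v(0)$ if this vector is Boolean, and let $\sigma(v)$ be arbitrary otherwise. If $\sigma$ fails $w$, the two polynomials differ at $0$, so they agree at no more than $kd$ points. For an unsatisfiable formula we conclude that
$$
\theta^2\le\frac1q+\frac{kd}{q-1}+2^{-\Omega(k)}=2^{-\Omega(k)} .
$$

Finally, repeat each test between one and four times to make $|W|$ a power of $4$. This preserves resolvability and multiplies the value by at most $4$.
\end{proof}

\subsection{The reduction}
The next lemma recovers second moments from few $t$-tuples. Taking all $t$-tuples would give too many vertices. In its statement, $\Omega$ carries the uniform distribution.

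\begin{lem}\label{lem-select}
Given a finite set $\Omega$ and $t\ge1$, one can construct, in time polynomial in $|\Omega|$ and $2^t$, a set $\CT\subset\Omega^t$ that contains all constant tuples and has the following property. If $f_1,\dots,f_t:\Omega\to[0,\infty)$ satisfy $\sum_jf_j(\omega_j)\le1$ for all $(\omega_1,\dots,\omega_t)\in\CT$, then $\E f_j^2>(36/t)^2$ for fewer than $t/4$ indices $j$.
\end{lem}

\begin{proof}
Take pairwise independent random elements $\xi_1,\dots,\xi_{t^3}$ of $\Omega$, each attaining every value with probability at least $1/(2|\Omega|)$. Affine functions over a field of order about $\max\{|\Omega|,t^3\}$ provide them on a sample space of polynomial size. Let $\CT$ consist of the constant tuples and of all tuples $(\xi_{i_1},\dots,\xi_{i_t})$ with $\prod_ji_j\le2^t$, for all sample points. There are at most $4^t(\sum_ii^{-2})^t\le8^t$ such index sequences.

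If $\E f_j^2>(36/t)^2$, there is an integer $s_j\ge0$ with
\begin{equation}\label{eq-tail}
\prob\{f_j>12\cdot2^{s_j}/t\}\ge8^{-s_j}.
\end{equation}
Otherwise we would have $\E(tf_j/12)^2\le1+\sum_{s\ge0}4^{s+1}8^{-s}=9$. The constant tuples give $f_j\le1$, so $2^{s_j}<t/12$. If there are at least $t/4$ such indices, we can therefore select a set $J$ of them with $t/4\le\sum_{j\in J}2^{s_j}\le t/3$.

For $j\in J$ let $Z_j$ count the $i\le8^{s_j}$ for which $\xi_i$ lies in the event in \eqref{eq-tail}. Then $\E Z_j\ge1/2$ and $\operatorname{Var}Z_j\le\E Z_j$, so $Z_j>0$ with probability at least $1/3$. Hence, for some sample point, the indices $j\in J$ with $Z_j>0$ satisfy $\sum2^{s_j}\ge t/12$. For these $j$ let $i_j\le8^{s_j}$ be one of the counted indices, and put $i_j=1$ otherwise. Then $\prod_ji_j\le8^{t/3}=2^t$ and $\sum_jf_j(\xi_{i_j})>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-V}]
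Take the system of Proposition \ref{prop-resolvable}, with $N$ large. Let $t$ be a power of $2$ with $\log N\le t<2\log N$; we may assume that $t\le|\Sigma|$. Put $n=|W|M$. Write $x\in\R^n$ as $(x_{w,l})$, where $w\in W$ and $l\in[M]$, and let $x_w\in\R^M$ be the block belonging to $w$. Let $H$ be the Sylvester--Hadamard matrix of order $M$, and let $\CG$ be a pairwise independent family of $O(|\Sigma|^2)$ maps $\chi:\Sigma\to[t]$.

For a variable $v$ let $W_v$ be the family of tests that read it; we omit variables read by no test. Let $\Omega_v=W_v\times[M]$, and let $\CT_v\subset\Omega_v^t$ be given by Lemma \ref{lem-select}. For $\chi\in\CG$, $j\in[t]$ and $\omega=(w,i)\in\Omega_v$ define the linear form
$$
\lambda_{v,\chi,j,\omega}(x)=\sum_{l:\ \chi(\phi_{w,l}(v))=j}H_{il}\,x_{w,l},
$$
and put
$$
h(x)=\max_{v}\ \max_{\chi\in\CG}\ \max_{(\omega_1,\dots,\omega_t)\in\CT_v}\ \sum_{j=1}^t|\lambda_{v,\chi,j,\omega_j}(x)| .
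$$
The constant tuples give $\|Hx_w\|_\infty\le h(x)$, and hence
\begin{equation}\label{eq-block}
\|x_w\|\le h(x),\qquad w\in W .
\end{equation}
So $h$ is a norm. After expanding the absolute values, $\sqrt{|W|}\,h$ is the support function of an origin symmetric polytope $P$ given by $m=N^{O(1)}2^{O(t)}$ integer points. These can be listed in polynomial time, and $\log m=\Theta(t)$.

Suppose that the system is resolvable, by assignments $\sigma_1,\dots,\sigma_M$. Then the coordinates split into $M$ classes such that the $r$th class contains, for each $w$, exactly one coordinate $(w,l)$, and $\phi_{w,l}$ is the restriction of $\sigma_r$. Let $x$ have entries $\pm1$ on this class and $0$ elsewhere. Then $\lambda_{v,\chi,j,\omega}(x)=0$ unless $j=\chi(\sigma_r(v))$, and in that case it is $\pm1$. So $h(x)=1$. Placing the rows of a Hadamard matrix of order $|W|$ on each class, and dividing by $\sqrt{|W|}$, we obtain a frame with $h_P(u_i)=1$ for all $i$. This is case (a).

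Now suppose that the formula is unsatisfiable, so that the value is at most $t^{-2D-1}$. Let $h(x)\le1$. For a variable $v$ and $b\in\Sigma$ put
$$
p_v(b)=\frac1{|W_v|}\sum_{w\in W_v}\ \sum_{l:\ \phi_{w,l}(v)=b}x_{w,l}^2 .
$$
By \eqref{eq-block}, $\sum_bp_v(b)\le1$. The columns of $H$ are orthogonal, so
\begin{equation}\label{eq-moment}
\E_{\omega\in\Omega_v}\,\lambda_{v,\chi,j,\omega}(x)^2=\sum_{b:\ \chi(b)=j}p_v(b).
\end{equation}
Call $b$ \emph{heavy} for $v$ if $p_v(b)>t^{-2}$, and \emph{light} otherwise. There are at most $t^2$ heavy values. Let $\mu_v$ be the sum of $p_v(b)$ over the light values. We claim that
\begin{equation}\label{eq-light}
\mu_v\le2\cdot36^2/t .
\end{equation}
For random $\chi\in\CG$, the contribution of the light values to \eqref{eq-moment} has mean $\mu_v/t$ and variance at most $\mu_v/t^3$. If \eqref{eq-light} fails, Chebyshev's inequality shows that this contribution is at least $\mu_v/(2t)>(36/t)^2$ with probability at least $1-4/(t\mu_v)\ge1/2$. For some $\chi$ this happens for at least $t/2$ indices $j$. That contradicts Lemma \ref{lem-select} with $f_j(\omega)=|\lambda_{v,\chi,j,\omega}(x)|$.

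By \eqref{eq-light}, the coordinates $(w,l)$ whose view contains a light value contribute at most
$$
\sum_v|W_v|\,\mu_v\le2\cdot36^2D\,|W|/t
$$
to $\|x\|^2$. Let $\theta$ be the fraction of tests that have a view consisting of heavy values only. Give each variable a random heavy value, if it has one. This assignment passes each such test with probability at least $t^{-2D}$, whence $\theta\le1/t$. By \eqref{eq-block}, the remaining coordinates contribute at most $\theta|W|\le|W|/t$.

Thus $h(x)\le1$ implies $\|x\|^2=O(|W|/t)$. For every unit vector $u$ we obtain
$$
h_P(u)=\sqrt{|W|}\,h(u)\ge c\sqrt{\log m}
$$
with an absolute constant $c>0$. This is case (b).
\end{proof}

\end{document}
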